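\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{observation}[thm]{Observation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\newtheorem{definition}{Definition}

\title{Partitioning $3$-uniform hypergraphs into few linear cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\'arf\'as and S\'ark\"ozy conjectured that the vertex set of a $3$-uniform hypergraph with independence number $\alpha$ can be partitioned into at most $\alpha$ linear cycles, subsets of hyperedges and single vertices. This would extend a classical theorem of P\'osa, and it is the problem from which the study of linear-cycle-free hypergraphs arose.

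We prove the conjecture within a factor of $3/2$. More precisely, at most $\alpha$ disjoint sets of this kind cover all but at most $\max\{0,(\alpha-3)/2\}$ vertices. To our knowledge this is the first bound that is linear in $\alpha$, and it settles the conjecture for $\alpha\le 4$.

We also prove the conjecture, for every $\alpha$, for hypergraphs in which the link of each vertex is a chordal graph.
\end{abstract}

\section{Introduction}

A set of vertices of a hypergraph $H$ is \emph{independent} if it contains no hyperedge, and $\alpha(H)$ is the largest size of such a set. P\'osa \cite{Posa} proved that the vertex set of any graph $G$ can be partitioned into at most $\alpha(G)$ cycles, edges and vertices. This paper concerns the corresponding statement for $3$-uniform hypergraphs.

\begin{definition}
A \emph{linear cycle} is a cyclic sequence of at least three hyperedges in which consecutive hyperedges share exactly one vertex, these shared vertices are distinct, and nonconsecutive hyperedges are disjoint.

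A \emph{piece} of $H$ is the vertex set of a linear cycle, a nonempty subset of a hyperedge, or a single vertex.
\end{definition}

\begin{conj}[Gy\'arf\'as, S\'ark\"ozy \cite{GS}]\label{conj}
The vertex set of every $3$-uniform hypergraph $H$ can be partitioned into at most $\alpha(H)$ pieces.
\end{conj}

Disjoint copies of the complete hypergraph $K_5^3$ show that this would be best possible. Gy\'arf\'as and S\'ark\"ozy proved the statement for a weaker notion of cycle. They also showed that the number of pieces needed is bounded by some function of $\alpha(H)$, even in an edge-colored setting; see \cite{BCFPS} for an extension to tight cycles. We are not aware of an earlier bound that is linear in $\alpha(H)$.

Conjecture \ref{conj} led Gy\'arf\'as, Gy\H{o}ri and Simonovits to study hypergraphs with no linear cycles, and they verified it for this class.

\begin{thm}[Gy\'arf\'as, Gy\H{o}ri, Simonovits \cite{GGS}]
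Conjecture \ref{conj} holds if $H$ has no linear cycle.
\end{thm}

Ergemlidze, Gy\H{o}ri and Methuku \cite{EGM} continued that study with sharp results on colorings and degrees. For general hypergraphs they proved a version of the conjecture in which the cycles may share vertices.

\begin{thm}[Ergemlidze, Gy\H{o}ri, Methuku \cite{EGMcover}]
The vertex set of every $3$-uniform hypergraph $H$ can be covered by at most $\alpha(H)$ edge-disjoint linear cycles, hyperedges and vertices.
\end{thm}

Our main result applies to all $3$-uniform hypergraphs, keeps the pieces vertex disjoint, and uses no more pieces than conjectured. The price is a small set of uncovered vertices.

\begin{thm}\label{main}
Let $H$ be a $3$-uniform hypergraph and let $\alpha=\alpha(H)$. Then there are at most $\alpha$ pairwise disjoint pieces of $H$ which cover all but at most $\max\{0,\frac{\alpha-3}{2}\}$ vertices.
\end{thm}

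Taking each uncovered vertex as a further piece, we get the following.

\begin{corollary}\label{cor}
If $\alpha(H)\ge 3$, then $V(H)$ can be partitioned into at most $\frac32(\alpha(H)-1)$ pieces. Moreover, Conjecture \ref{conj} holds whenever $\alpha(H)\le 4$.
\end{corollary}

\begin{remark}
We do not prove Conjecture \ref{conj} in full. What remains is exactly to reduce the leading constant from $3/2$ to $1$. Indeed, both $\alpha$ and the least number of pieces are additive over disjoint unions, so a bound of the form $\alpha+o(\alpha)$ would imply the conjecture.
\end{remark}

The \emph{link} of a vertex $v$ is the graph formed by the pairs $xy$ with $vxy\in E(H)$. A graph is \emph{chordal} if it has no induced cycle of length at least four. Our second theorem gives the exact bound under a local condition, which holds, for instance, when every link is a forest or a disjoint union of cliques.

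\begin{thm}\label{chordal}
Conjecture \ref{conj} holds if the link of every vertex of $H$ is chordal.
\end{thm}

Let us describe the idea behind Theorem \ref{main}. P\'osa takes an end $v$ of a longest path and finds a cycle containing $v$ and all its neighbors. Deleting this cycle lowers $\alpha$. In a hypergraph, a hyperedge through $v$ may return to the path in two vertices of one hyperedge, and then it does not close a linear cycle. There can be arbitrarily many such pairs. We show that, after a suitable choice of two pieces, the pairs that remain lie in mutually separated parts of the hypergraph. We delete one vertex from each pair, and the additive constant in the induction hypothesis, gained once in each part, pays for these vertices.

The separated parts come from a decomposition into ``islands''. For paths from one vertex, such a decomposition was found by Galliot, Gravier and Sivignon \cite{Galliot} in their work on linear connectivity. We give a short proof of the version we need.

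Section \ref{defs} fixes our terminology for paths. In Section \ref{mainproof} we deduce Theorem \ref{main} from our main lemma, Lemma \ref{mainlemma}, which is proved in Sections \ref{islandsec} and \ref{mainlemmasec}. Section \ref{chordalsec} contains the proof of Theorem \ref{chordal}, and Section \ref{remarks} contains remarks and open problems.

\section{Definitions}\label{defs}

\begin{definition}
A \emph{(linear) path from a vertex $a$} is a sequence of hyperedges $e_1,\dots,e_t$ in which consecutive hyperedges share exactly one vertex, nonconsecutive ones are disjoint, and $a$ lies in $e_1$ and in no other $e_i$. We allow $t=0$, in which case the path is the vertex $a$ alone.

The \emph{new pair} of $e_i$ is $e_i\setminus(\{a\}\cup e_1\cup\dots\cup e_{i-1})$. If $b$ belongs to the last new pair, we speak of a path \emph{from $a$ to $b$}. Its reverse is a path from $b$ to $a$.
\end{definition}

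\begin{definition}
For a set $A$ of vertices, an \emph{$A$-path} is a path from a vertex of $A$ which contains no other vertex of $A$. A path \emph{splits} a pair if it contains exactly one vertex of the pair.

If a path starts outside a set $U$ and meets $U$, then to \emph{stop it at $U$} means to take its shortest initial segment meeting $U$. This segment meets $U$ only within its last new pair.
\end{definition}

Two linear paths that meet cannot always be joined in a prescribed direction, but one of the two directions is always available.

\begin{observation}\label{splice}
Let $M=(f_1,\dots,f_s)$ be a path from $b$. Let $W$ be a path which avoids $b$ and meets $M$, and suppose all the common vertices lie in the last new pair of $W$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $W$ can be continued by hyperedges of $M$ to a path ending in $b$.
\item[(b)] The last new pair of $W$ is the new pair of some $f_i$. Then $W,f_{i+1},\dots,f_s$ is a path with the same last new pair as $M$.
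\end{enumerate}
\end{observation}

\begin{proof}
Let $f_i$ be the first hyperedge of $M$ meeting $W$. The intersection lies in the new pair of $f_i$. If it is one vertex, then $W,f_i,f_{i-1},\dots,f_1$ is a path as in (a). Otherwise (b) holds.
\end{proof}

\section{Proof of Theorem \ref{main}: Covering almost all vertices by $\alpha$ disjoint pieces}\label{mainproof}

For $D\subseteq V(H)$ we write $\alpha(D)$ for the independence number of the subhypergraph induced by $D$.

\begin{lemma}[Main Lemma]\label{mainlemma}
Let $H$ be a $3$-uniform hypergraph with at least one hyperedge. Then there are a partition $V(H)=X\cup D_0\cup D_1\cup\dots\cup D_q$, where $q\ge0$ and $D_0$ may be empty, a pair $S\subseteq X$, and pairs $B_i\subseteq D_i$ for $1\le i\le q$, with the following properties.
\begin{enumerate}
\item $X$ is the union of at most two disjoint pieces, and each $B_i$ is a piece.
\item Every hyperedge disjoint from $X$ lies inside one of $D_0,\dots,D_q$ or contains some $B_i$.
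\item Every hyperedge meeting $S$ meets $X\setminus S$ or contains some $B_i$.
\end{enumerate}
\end{lemma}

We first derive the theorem from this lemma.

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on the number of vertices. If $H$ has no hyperedges, we take the single vertices as pieces. Otherwise we apply Lemma \ref{mainlemma}. Put $\alpha_0=\alpha(D_0)$. For $i\ge1$ choose $b_i\in B_i$ so that $\alpha_i=\alpha(D_i\setminus\{b_i\})$ is as large as possible.

Take the union of $S$ with largest independent subsets of $D_0$ and of the sets $D_i\setminus\{b_i\}$. It avoids $X\setminus S$ and contains no $B_i$, so it is independent by properties 2 and 3. Hence
\begin{equation}\label{alphasum}
\alpha\ \ge\ 2+\alpha_0+\alpha_1+\dots+\alpha_q .
\end{equation}

\begin{claim}\label{parts}
For $0\le i\le q$ there are at most $\alpha_i$ disjoint pieces inside $D_i$ which cover $D_i$ if $\alpha_i\le2$, and cover all but at most $(\alpha_i-1)/2$ vertices of $D_i$ if $\alpha_i\ge3$.
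\end{claim}

\begin{proof}[Proof of Claim \ref{parts}]
For $i=0$ this follows from the induction hypothesis, so let $i\ge1$. If $\alpha_i\ge3$, we apply the induction hypothesis to $D_i\setminus\{b_i\}$. Counting $b_i$, at most $(\alpha_i-3)/2+1=(\alpha_i-1)/2$ vertices remain uncovered. If $\alpha_i=1$, then $D_i=B_i$, which is a piece.

Let $\alpha_i=2$, and write $B_i=\{b,b'\}$ and $K=D_i\setminus B_i$. By the choice of $b_i$, every triple in $K\cup\{b\}$ or in $K\cup\{b'\}$ is a hyperedge. If $|K|\le3$, or if $|K|\ge6$ is even, then $K$ is a piece, and we use $K$ and $B_i$. If $|K|\ge5$ is odd, then $K\cup\{b\}$ is the vertex set of a linear cycle, and we use it together with $\{b'\}$. If $|K|=4$, we use two disjoint hyperedges, one through $b$ and one through $b'$.
\end{proof}

By \eqref{alphasum}, the pieces from Claim \ref{parts} and those forming $X$ number at most $\alpha$. If no $\alpha_i$ exceeds $2$, they cover $V(H)$. Otherwise the number of uncovered vertices is at most
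\[
\sum_{i:\ \alpha_i\ge3}\frac{\alpha_i-1}{2}\ \le\ \frac{(\alpha-2)-1}{2}\ =\ \frac{\alpha-3}{2}. \qedhere
\]
\end{proof}

\subsection{Gates and islands}\label{islandsec}

In this subsection $G$ is a $3$-uniform hypergraph, and $S$ is a pair of vertices contained in no hyperedge of $G$.

\begin{definition}[gate]
A \emph{gate} is a pair of vertices which is a new pair of some $S$-path and is split by no $S$-path.
\end{definition}

The next lemma is the form of the decomposition of \cite{Galliot} that we use.

\begin{lemma}\label{islands}
There are pairwise disjoint vertex sets $I_B\supseteq B$, one for each gate $B$, such that every hyperedge which meets $I_B$ and contains no gate lies inside $I_B$.
\end{lemma}

\begin{proof}
We call $S$ and the gates \emph{bases}. If an $S$-path meets a gate, then stopping it there shows that the gate is one of its new pairs. Consequently the bases are pairwise disjoint.

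\begin{claim}\label{nolink}
No path from a vertex of a base $B$ to a vertex of another base $B'$ splits both $B$ and $B'$.
\end{claim}

\begin{proof}[Proof of Claim \ref{nolink}]
Suppose $M$ is such a path. If $B$ or $B'$ is $S$, then $M$ or its reverse is an $S$-path splitting a gate. So $B$ and $B'$ are gates. Also $M$ avoids $S$, since otherwise stopping $M$ at $S$ and reversing it gives an $S$-path splitting $B$.

Take an $S$-path containing $B$, and stop it at $V(M)\cup B\cup B'$ to get a path $W$. If $W$ meets $B$, then its last new pair is $B$, and $W$ followed by $M$ is an $S$-path splitting $B'$. By symmetry $W$ does not meet $B'$ either. Now Observation \ref{splice} gives an $S$-path splitting $B$ in case (a), and one splitting $B'$ in case (b). Both are impossible.
\end{proof}

For a base $B$, an \emph{island path from $B$} is a $B$-path none of whose hyperedges contains a gate. The \emph{island} $I_B$ is the union of the vertex sets of these paths. It contains $B$. No hyperedge of an island path contains a base. So an island path from $B$ avoids every other base $B'$, since stopping it at $B'$ would contradict Claim \ref{nolink}.

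\begin{claim}\label{forward}
Suppose island paths $M$ and $M'$ from different bases $B$ and $B'$ meet. Then $M'$ stopped at $V(M)$ ends with a new pair of $M$. It can be continued along $M$ to an island path from $B'$ with the same last new pair as $M$.
\end{claim}

\begin{proof}[Proof of Claim \ref{forward}]
The path $M$ avoids $B'$ and the path $M'$ avoids $B$. Thus case (a) of Observation \ref{splice} would contradict Claim \ref{nolink}, and case (b) is the assertion.
\end{proof}

\begin{claim}\label{split}
Every new pair $N$ of an island path is split by some island path.
\end{claim}

\begin{proof}[Proof of Claim \ref{split}]
Let $N$ be the last new pair of an island path $M$ from $B$. Then $N$ is disjoint from all bases. We first show that $N$ is a new pair of an $S$-path. This is clear if $B=S$. Otherwise take an $S$-path containing $B$ and stop it at $V(M)\cup B$. If the stopped path meets $B$, we append $M$ to it. If not, we apply Observation \ref{splice}. Case (a) would split the gate $B$, and case (b) gives the required path.

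Since $N$ is not a gate, some $S$-path splits it. Stop this path at $N$. If none of its hyperedges contains a gate, it is an island path from $S$. Otherwise let $f$ be its last hyperedge containing a gate $B'$. Then $B'$ is the new pair of $f$, and the part of the path after $f$ is an island path from $B'$ splitting $N$.
\end{proof}

We now show that the islands are pairwise disjoint. Suppose $I_B$ meets another island, and let $M$ be a shortest island path from $B$ that meets another island. It has at least one hyperedge, and only its last new pair $N$ meets other islands. By Claim \ref{forward},
\begin{equation}\label{private}
\text{no island path from a base other than $B$ splits $N$.}
\end{equation}
Take an island path from a base $B'\ne B$ meeting $N$, and stop it at $N$ to get $M'$. Its last new pair is $N$. By Claim \ref{split} some island path $M''$ splits $N$. We stop it at $N$ as well, and by \eqref{private} its base is $B$.

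The paths $M'$ and $M''$ meet. By Claim \ref{forward}, $M'$ stopped at $V(M'')$ ends with a new pair of $M''$. This pair is not $N$, so the stopped path is a proper initial segment of $M'$ and avoids $N$. Continuing it along $M''$ gives an island path from $B'$ which splits $N$, contrary to \eqref{private}.

Finally, let $B$ be a gate and let $g$ be a hyperedge which meets $I_B$ and contains no gate. If $g$ meets $B$, then $g$ itself is an island path from $B$. Otherwise take an island path from $B$ that meets $g$, and stop it at $g$. If it then meets $g$ in one vertex, we may append $g$, and so $g\subseteq I_B$. If not, its last new pair $N$ lies in $g$. By Claim \ref{split} and the disjointness of the islands, some island path from $B$ splits $N$. Either this path contains the vertex of $g\setminus N$, or it meets $g$ in exactly one vertex, and then we stop it at $g$ and append $g$. In both cases $g\subseteq I_B$.
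\end{proof}

\subsection{Proof of Lemma \ref{mainlemma} (Main Lemma)}\label{mainlemmasec}

Take a longest path in $H$ and delete its last hyperedge. Call the remaining path $T=(e_1,\dots,e_m)$, where $m\ge0$, and let $w$ be the vertex of $T$ in the deleted hyperedge. Write $e_i=a_{i-1}y_ia_i$ with $a_m=w$, and put $Q_i=\{a_{i-1},y_i\}$. In the language of \cite{GGS,EGM}, the $Q_i$ are the pairs opposite to $w$. Together with $\{w\}$ they partition $V(T)$.

Let $L$ be the graph of all pairs $vy$ disjoint from $V(T)$ with $wvy\in E(H)$. It has at least one edge. For every edge $vy$ of $L$, the path $T,wvy$ is a longest path, so
\begin{equation}\label{maximal}
\text{every hyperedge containing $v$ meets $V(T)\cup\{y\}$.}
\end{equation}
We choose the pair $S$ and a set $R$ as follows.

\medskip\noindent\textbf{Case 1.} \emph{$L$ has just one edge $vy$.} Put $S=\{w,v\}$ and $R=\{v,y\}$.

\medskip\noindent\textbf{Case 2.} \emph{$L$ has at least two edges.} Take two of them and name them $vy$ and $v'y'$ so that $v\notin\{v',y'\}$ and $v'\notin\{v,y\}$. Here $y=y'$ is allowed. Put $S=\{v,v'\}$ and $R=\{v,y,v',y'\}$.

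\medskip
In both cases
\begin{equation}\label{hit}
\text{every hyperedge meeting $S$ meets $(V(T)\cup R)\setminus S$.}
\end{equation}
In Case 2 this is immediate from \eqref{maximal}. In Case 1 it follows from \eqref{maximal} for hyperedges not containing $w$, while a hyperedge containing $w$ either meets $V(T)\setminus\{w\}$ or equals $wvy$.

For $1\le i\le m+1$ let
\[
U_i=R\cup\{w\}\cup Q_i\cup\dots\cup Q_m .
\]
Call $i$ \emph{coverable} if $U_i$ is contained in the union of at most two disjoint pieces. The index $m+1$ is coverable, using $wvy$ and the rest of $R$. In Case 1, if $m\ge1$, then $m$ is also coverable, using $e_m$ and $R$.

Let $r$ be the smallest coverable index, and let $X\supseteq U_r$ be a union of at most two disjoint pieces. Let $G$ be the subhypergraph of $H$ induced by $(V(H)\setminus U_r)\cup S$. The pairs $Q_1,\dots,Q_{r-1}$ lie in $V(G)$, and the other $Q_i$ are disjoint from it.

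\begin{definition}[landing]
Let $k<r$. A \emph{landing at $k$} is one of the following:
\begin{itemize}
\item an $S$-path in $G$ which avoids $Q_{k+1},\dots,Q_m$ and has exactly one vertex in $Q_k$, this vertex lying in its last new pair;
\item a hyperedge consisting of $S$ and a vertex of $Q_k$. We regard it as a path from $w$ in Case 1 and from $v$ in Case 2.
\end{itemize}
\end{definition}

\begin{claim}\label{nolanding}
There are no landings.
\end{claim}

\begin{proof}[Proof of Claim \ref{nolanding}]
Let $W$ be a landing at $k$, going from $s\in S$ to $u\in Q_k$. By the symmetry in Case 2 we may assume that $s\in\{w,v\}$. Let $P$ be the path $e_k,\dots,e_m$ if $s=w$, and the path $e_k,\dots,e_m,wvy$ if $s=v$. It goes from $u$ to $s$. It has at least two hyperedges, because $s=w$ occurs only in Case 1, where $k<r\le m$.

The path $W$ avoids $Q_{k+1},\dots,Q_m$, and it avoids $y$ since $y\notin V(G)$. If $s=v$, then it also avoids $w$: in Case 1 it is an $S$-path, and in Case 2 we have $w\notin V(G)$. Thus $P$ and $W$ have only $u$ and $s$ in common, and together they form a linear cycle.

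This cycle contains $w$ and $Q_k,\dots,Q_m$. The vertices of $R$ outside it, if any, lie in a single edge of $L$, so they form a piece. Hence $k$ is coverable, contrary to the choice of $r$.
\end{proof}

The reversal in the next proof is adapted from \cite{EGMcover}.

\begin{claim}\label{gates}
No hyperedge of $G$ contains $S$, and every hyperedge of $G$ meeting $S$ contains a gate.
\end{claim}

\begin{proof}[Proof of Claim \ref{gates}]
Let $g$ be a hyperedge of $G$ containing $s\in S$. By \eqref{hit} it meets some $Q_k$ with $k<r$, and we take $k$ as large as possible. As $g$ is not a landing, $g=\{s\}\cup Q_k$. This proves the first assertion, and shows that $Q_k$ is the new pair of the $S$-path $g$.

Suppose some $S$-path in $G$ splits $Q_k$, and stop it at $Q_k$ to get $W=(f_1,\dots,f_t)$. Let $j$ be the largest index such that $Q_j$ meets $W$. As $W$ is not a landing, $k<j<r$. The path $W$ stopped at $Q_j$ is not a landing either, so $Q_j$ is the new pair of some $f_i$. Here $i<t$, because the last new pair of $W$ meets $Q_k$.

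The hyperedges $f_{i+1},\dots,f_t$ avoid $S$. Of these, only $f_t$ meets $Q_k$ and only $f_{i+1}$ meets $Q_j$, each in exactly one vertex. Therefore $g,f_t,f_{t-1},\dots,f_{i+1}$ is a landing at $j$, contradicting Claim \ref{nolanding}. So $Q_k$ is a gate.
\end{proof}

Now apply Lemma \ref{islands} to $G$ and $S$. Let $B_1,\dots,B_q$ be the gates disjoint from $X$, put $D_i=I_{B_i}\setminus X$, and let $D_0$ consist of the remaining vertices outside $X$.

Every gate lies in a hyperedge, so property 1 holds. A hyperedge disjoint from $X$ belongs to $G$. If it contains a gate, that gate is some $B_i$. Otherwise, by Lemma \ref{islands}, it lies inside one of $D_1,\dots,D_q$ or avoids them all. This gives property 2.

A hyperedge which meets $S$ but not $X\setminus S$ also belongs to $G$, so it contains a gate by Claim \ref{gates}. This gate is disjoint from $S$, hence from $X$, and so it is some $B_i$. This gives property 3 and completes the proof of Lemma \ref{mainlemma}. \qed

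\section{Proof of Theorem \ref{chordal}: The exact bound for chordal links}\label{chordalsec}

As in \cite{EGMcover}, it helps to allow hyperedges of size $2$ as well as $3$. Independent sets, linear cycles and pieces are defined as before, and links are formed from the hyperedges of size $3$ only. We prove the theorem for all such hypergraphs with chordal links, by induction on the number of vertices.

Suppose a piece $C$ contains a vertex $v$ such that every hyperedge through $v$ meets $C\setminus\{v\}$. Then $v$ can be added to any independent set outside $C$. So deleting $C$ lowers $\alpha$, and we finish by induction. We call such a piece \emph{good}. An isolated vertex is good, so we assume there is none.

We build a path from an arbitrary vertex $a_0$. Having reached $a_{i-1}$, we restrict the link of $a_{i-1}$ to the vertices not yet used. If this chordal graph has an edge, then by Dirac's theorem \cite{Dirac} it has a nonisolated vertex $y_i$ whose neighbors form a clique. We choose a neighbor $a_i$ of $y_i$ and append $e_i=a_{i-1}y_ia_i$. Otherwise we append a hyperedge $e_i=a_{i-1}a_i$ with $a_i$ unused, if there is one. Let the process stop at $v=a_t$, where $t\ge1$.

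Put $Q_i=e_i\setminus\{a_i\}$. Every hyperedge through $v$ meets some $Q_i$, and we call the largest such $i$ its \emph{level}. Let $k$ be the smallest level that occurs. If $k=t$, then $e_t$ is good. If $k<t$ and a hyperedge $f$ of level $k$ meets $Q_k$ in one vertex, then $e_k,\dots,e_t,f$ is a good linear cycle.

Otherwise $k<t$, the hyperedge $e_k$ has size $3$, and $va_{k-1}y_k$ is the only hyperedge of level $k$. Both $a_k$ and $v$ are neighbors of $y_k$ in the restricted link used at step $k$. Hence $h=a_{k-1}a_kv$ is a hyperedge. If $k\le t-2$, then $e_{k+1},\dots,e_t,h$ is a linear cycle. It contains $a_{k-1}$ and $Q_{k+1},\dots,Q_t$, so it is good.

We are left with $k=t-1$. Now every hyperedge through $v$ other than $Q_k\cup\{v\}$ meets $Q_t$. Obtain $H'$ by deleting the vertices of $e_t$ and adding $Q_k$ as a hyperedge of size $2$. The links of $H'$ are chordal. Adding $v$ to an independent set of $H'$ gives an independent set of $H$, so by induction $H'$ has a partition into at most $\alpha(H)-1$ pieces.

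If a cycle of this partition uses the hyperedge $Q_k$, we replace that hyperedge by $Q_k\cup\{v\}$ and add the piece $Q_t$. Otherwise all its pieces are pieces of $H$, and we add $e_t$. In either case we obtain a partition of $V(H)$ into at most $\alpha(H)$ pieces. \qed

\section{Concluding Remarks}\label{remarks}

The only vertices lost in the proof of Theorem \ref{main} are the vertices $b_i$ with $\alpha_i\ge3$. This loss cannot always be avoided by working inside $D_i$. Take two disjoint copies $K,K'$ of $K_5^3$ and three more vertices $b,p,b'$. Add the hyperedges $xbp$ for $x\in V(K)$ and $xpb'$ for $x\in V(K')$. Deleting $b$ or $b'$ leaves independence number $5$. However, this hypergraph has no linear cycle and needs six pieces, even if $\{b,b'\}$ is allowed as a piece. It seems that a proof of Conjecture \ref{conj} along these lines must let cycles pass through a gate, using a third vertex from outside its island.

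Gy\'arf\'as and S\'ark\"ozy stated their conjecture for every uniformity, which suggests the following question.

\begin{problem}
Does the bound of Corollary \ref{cor} hold for $4$-uniform hypergraphs?
\end{problem}

The obstacle is Observation \ref{splice}. In a $4$-uniform hypergraph, one path may first meet another in two vertices of degree one of an inner hyperedge, and then it can be continued in neither direction.

\end{document}
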